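\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Ee}[Tm]{Example}
\def\p{\partial}
\def\op{\overline{\partial}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\la{\lambda}
\def\ze{\zeta}
\def\ve{\varepsilon}
\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\BT{\mathbb T}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cY{\mathcal Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Harmonic maps with ``line soliton'' asymptotics and completeness of B\"acklund-Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
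\maketitle

{\bf Short title.} Completeness of GBDT for Harmonic Maps

\begin{abstract}
A converse is proved to the GBDT construction of harmonic maps $u:\BR^2\to U(m)$. Suppose that $q=(\p u)u^{-1}$ is bounded and that its gradient is integrable along a dense set of rays. Then $u$ is a B\"acklund-Darboux transform of a direct sum of maps of finite uniton number multiplied by scalar exponentials. If $q$ has simple spectrum, then $u$ is an explicit multi-soliton, and the gradient of $q$ decays exponentially outside finitely many directions. No open set of lines can be omitted from the hypothesis. The asymptotics of the explicit solutions between the exceptional directions is found for all orders and all Jordan structures.
\end{abstract}

{\bf MSC2020:} 53C43; 58E20; 37K35

{\it Keywords:} Harmonic map; B\"acklund-Darboux transformation; line soliton; uniton

\section{Introduction}\label{intro}

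A smooth map $u:\BR^2\to U(m)$ is harmonic when
\begin{equation}\label{EL}
\op\big((\p u)u^{-1}\big)+\p\big((\op u)u^{-1}\big)=0
\qquad (z=x+iy,\ \ \p=\p/\p z,\ \ \op=\p/\p\ov z).
\end{equation}
B\"acklund-Darboux transformations produce new solutions of \eqref{EL} from known ones \cite{Uh,ZM}. A.~Sakhnovich \cite{Sa} adapted to \eqref{EL} the version called GBDT, in which the spectral parameter is replaced by a matrix $A$ of arbitrary Jordan form. He applied it to diagonal exponential seeds, or vacua. For $A$ of order one or two he found that the resulting maps approach a vacuum along generic lines through the origin, as line solitons do.

We show that this behaviour characterizes the maps produced by GBDT. Put $q=(\p u)u^{-1}$ and $\beta=\|\p q\|+\|\op q\|$, and let $\BT$ be the unit circle. Suppose that $q$ is bounded and that
\begin{equation}\label{ray}
\int_0^\infty\beta(t\mu)\,dt<\infty
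\end{equation}
for a dense set of $\mu\in\BT$. No uniformity in $\mu$ is required. Our main result, Theorem \ref{main}, says that $u$ is then, up to constant factors, a GBDT of a map
\begin{equation}\label{split}
u_0(z)=\diag\{e^{c_1z-\ov{c_1z}}v_1(z),\ldots,e^{c_rz-\ov{c_rz}}v_r(z)\},
\end{equation}
where the $c_k$ are distinct numbers and the $v_k$ are harmonic maps of finite uniton number. Such $v_k$ are known explicitly \cite{FSW}. They are constant if $q$ has simple spectrum.

The completeness results known to us start from other hypotheses. Uhlenbeck \cite{Uh} proved that harmonic two-spheres have finite uniton number; this is the case $q=O(|z|^{-2})$ of our theorem. Dai and Terng \cite{DT} obtained all Ward solitons from B\"acklund transformations and their limits. There, rational dependence on the spectral parameter is part of the definition, whereas here it is the point to be proved. Burstall and Pedit \cite{BP} showed that maps of semisimple finite type lie in the infinite-dimensional dressing orbit of a vacuum. Inverse scattering on a vacuum background in a half-plane was developed for the target $S^2$ in \cite{GL,VGL}.

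Closest in spirit is the classification by Liu and Wei \cite{LW} of the multiple-end solutions of the elliptic sine-Gordon equation. Their vacuum is stable, and the solutions look like one-dimensional kinks along finitely many half-lines. Our linearized equation is of Helmholtz type, so bounded radiation exists (Example \ref{rad}). The absence of radiation, the finiteness of the number of ends and the exponential decay all have to be deduced.

Section \ref{GBDT} recalls GBDT in a global form. Completeness is proved in Section \ref{compl}. Explicit solutions, their asymptotics and the sharpness of the hypothesis are the subject of Section \ref{expl}.

\section{GBDT on the whole plane}\label{GBDT}

Functions of $(x,y)$ are written as functions of $z$, and $\re X=(X+X^*)/2$. Since $(\op u)u^{-1}=-q^*$, equation \eqref{EL} takes the form
\begin{equation}\label{q}
\op q=\tfrac12[q,q^*].
\end{equation}
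This is the compatibility condition of the system
\begin{equation}\label{lin}
\p w=Gw,\qquad \op w=Fw,
\end{equation}
\[
G=\frac{q}{1-\la}=\frac{1+\ze^{-1}}2\,q,\qquad
F=-\frac{q^*}{1+\la}=-\frac{1+\ze}2\,q^*,\qquad \ze=\frac{1-\la}{1+\la}.
\]
The extended solution $w$ is normalized by $w=I_m$ at $z=0$. It is holomorphic and invertible for $\ze\ne0,\infty$ and unitary for $\ze\in\BT$. It equals $I_m$ at $\ze=-1$ and $u(z)u(0)^{-1}$ at $\ze=1$. The map $u$ has {\it finite uniton number} if $w$ is a Laurent polynomial in $\ze$ of degree bounded in $z$.

Let $A$ and $S(0)=S(0)^*$ be $n\times n$ matrices and let $\Pi(0)$ be an $n\times m$ matrix. We call this triple {\it admissible} if $\pm1\notin\sigma(A)$, the identity
\begin{equation}\label{id}
AS+SA^*=\Pi\Pi^*
\end{equation}
holds at $z=0$, and the pair $A,\Pi(0)$ is controllable. The last condition means that $\Pi(0)^*f\ne0$ for all eigenvectors $f$ of $A^*$, or equivalently that the columns of the matrices $A^i\Pi(0)$ span $\BC^n$. Define $\Pi(z)$, $S(z)$ and the Darboux matrix $w_A$ by
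\begin{gather}
\p\Pi=(A-I_n)^{-1}\Pi q,\qquad \op\Pi=(A+I_n)^{-1}\Pi q^*,\label{Pi}\\
\p S=(\op S)^*=(A-I_n)^{-1}\Pi q\Pi^*(A^*+I_n)^{-1},\notag\\
w_A(z,\la)=I_m-\Pi(z)^*S(z)^{-1}(A-\la I_n)^{-1}\Pi(z).\label{wA}
\end{gather}
We use the following facts from \cite[Section 2]{Sa}. Identity \eqref{id} holds for all $z$. Where $S$ is invertible, $w_A$ is unitary for $\re\la=0$, the map $\wt u=w_A(z,0)u$ is harmonic, and $w_Aw$ solves the system \eqref{lin} for $\wt u$. Moreover,
\begin{equation}\label{qt}
\wt q=w_A(z,1)\,q\,w_A(z,1)^{-1}.
\end{equation}

Let $\cA$ be the group of rational $m\times m$ matrix functions $W(\la)$ that are unitary for $\re\la=0$, have no poles at $\pm1$ and equal $I_m$ at infinity. The next proposition is essentially known: it identifies GBDT with Uhlenbeck's action of $\cA$ \cite{Uh}.

\begin{Pn}\label{group}
{\rm(i)} For an admissible triple, $S(z)$ is invertible and $w_A(z,\cdot)\in\cA$ for all $z$.

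{\rm(ii)} Each $W\in\cA$ equals $w_A(0,\cdot)$ for an admissible triple such that $\sigma(A)$ is the set of poles of $W$. The map $\wt u=:W\#u$ depends only on $W$ and $u$, and $W_1\#(W_2\#u)=(W_1W_2)\#u$.

{\rm(iii)} Each Darboux matrix is a product of successive Darboux matrices
\begin{equation}\label{one}
I_m+\frac{a+\ov a}{\la-a}\,\pi(z)\qquad(a\ne\pm1,\ \re a\ne0),
\end{equation}
where $\pi$ is the orthogonal projection onto a vector solution of \eqref{lin} at $\la=-\ov a$. In particular, $w_A(z,1)^{\pm1}$ is bounded.
\end{Pn}

\begin{proof}
(i) Let $A^*f=\ov af$, $f\ne0$. By \eqref{Pi}, $\Pi^*f$ solves \eqref{lin} at $\la=-\ov a$, so it never vanishes. By \eqref{id}, $(a+\ov a)f^*Sf=|\Pi^*f|^2$, so $\re a\ne0$. If $Sg=0$, then \eqref{id} gives first $\Pi^*g=0$ and then $SA^*g=0$. Thus $\ker S$ is an $A^*$-invariant subspace of $\ker\Pi^*$, and it must be zero.

(ii) A rational function that is unitary on the imaginary axis and equals $I_m$ at infinity has a minimal realization \eqref{wA} with $S=S^*$ satisfying \eqref{id} \cite{AG}. This gives the first claim ($n=0$ for $W=I_m$). Let $V_1,V_2$ be two products of successive Darboux matrices for $u$ that coincide at $z=0$. The new extended solutions are $w_i=V_i(z)wV_i(0)^{-1}$. Hence $V_1V_2^{-1}=w_1w_2^{-1}$ has no singularities on the sphere, and $V_1=V_2$. The other claims follow.

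(iii) After multiplication by a scalar Blaschke product, $W$ has no poles in the right half-plane, and so it is a finite Blaschke-Potapov product. Thus $W$ is a product of elements of $\cA$ of degree one. For $n=1$, formulas \eqref{id} and \eqref{wA} give \eqref{one}.
\end{proof}

\section{Completeness of GBDT}\label{compl}

\begin{Dn}
A direction $\mu\in\BT$ is {\it regular} if \eqref{ray} holds. The class $\cL$ consists of the harmonic maps $\BR^2\to U(m)$ for which $q$ is bounded and the regular directions are dense.
\end{Dn}

Let $M=\sup\|q\|<\infty$. Interior elliptic estimates for \eqref{q} show that all derivatives of $q$ are bounded. The functions $\tr q^i$ are entire by \eqref{q}, hence constant. So $q$ has constant distinct eigenvalues $c_1,\ldots,c_r$, of multiplicities $m_1,\ldots,m_r$. Its Riesz projections $p_k(z)$ are fixed polynomials in $q(z)$, and therefore
\begin{equation}\label{dp}
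dp_k=O(\beta),\qquad [p_k,q^*]=O(\beta).
\end{equation}
Along a regular ray $\beta\to0$, and $q$ converges to a matrix that is normal by \eqref{q}.

For $J\subset\{1,\ldots,r\}$ put $p_J=\sum_{k\in J}p_k$. The orthogonal projection onto $\ran p_J$ is $\pi_J=p_J(I_m+p_J-p_J^*)^{-1}$. From \eqref{dp} we get $d\pi_J=O(\beta)$ and
\begin{equation}\label{dpi}
(I_m-\pi_J)q\pi_J=0,\qquad (I_m-\pi_J)q^*\pi_J=(I_m-\pi_J)[q^*,p_J]\pi_J=O(\beta).
\end{equation}

In this section $w$ is regarded as a function of $\ze=\rho\omega$, where $\rho>0$ and $\omega\in\BT$. Along a line with direction $\mu$, system \eqref{lin} reads $\psi'=L\psi$, where
\begin{equation}\label{L}
L=\mu G+\ov\mu F,\qquad \re L=h\re(\mu q/\omega),\qquad h=(\rho^{-1}-\rho)/2.
\end{equation}
For $\ze\in\BT$, the derivative of $w^{-1}p_kw$ is $O(\beta)$ by \eqref{dp}. Hence for regular $\mu$ the limits
\begin{equation}\label{X}
X_k^\mu(\ze)=\lim_{t\to\infty}w(t\mu,\ze)^{-1}p_k(t\mu)\,w(t\mu,\ze),\qquad \ze\in\BT,
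\end{equation}
exist uniformly and are continuous in $\ze$. They are orthogonal projections with sum $I_m$. We shall show that they are rational and independent of $\mu$.

For a nonempty proper subset $J$ and $\nu\in\BT$, put $X_J^\mu=\sum_{k\in J}X_k^\mu$ and
\[
g_-(\nu)=\max_{k\in J}\re(\nu c_k),\quad g_+(\nu)=\min_{k\notin J}\re(\nu c_k),\quad
\Sigma_J=\{\nu:\ g_-(\nu)<g_+(\nu)\}.
\]
The set $\Sigma_J$ is an open arc or is empty, and $\Sigma_{J^c}=-\Sigma_J$. The next lemma is a version of the usual construction of Jost solutions (cf.\ \cite{BC}). It allows multiple eigenvalues, and it does not require $q$ to approach its limit at an integrable rate.

\begin{La}\label{jost}
Let $\mu$ be regular, and let $\Delta$ be a closed arc such that $\mu/\omega\in\Sigma_J$ for $\omega\in\Delta$. On the sector $0<\rho\le1$, $\omega\in\Delta$, there is a continuous family of subspaces $E(\ze)\subset\BC^m$, holomorphic in the interior, with the following properties.

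{\rm(a)} If $\rho=1$, then $E(\ze)=\ran X_J^\mu(\ze)$.

{\rm(b)} If $\rho<1$, then as $t\to\infty$ the quantity $t^{-1}\log|w(t\mu,\ze)f|$ has upper limit at most $hg_-(\mu/\omega)$ for $f\in E(\ze)$, and lower limit at least $hg_+(\mu/\omega)$ for $f\notin E(\ze)$.

{\rm(c)} For each $z$, $w(z,\ze)E(\ze)\to\ran p_J(z)$ as $\ze\to0$.
\end{La}

\begin{proof}
Put $\pi(t)=\pi_J(t\mu)$ and let $U'=[\pi',\pi]U$, $U(0)=I_m$. Then $U$ is unitary and $U^*\pi U=\pi(0)$. Split $y=U^*\psi$ into its components $y_1\in\ran\pi(0)$ and $y_2\in\ker\pi(0)$. By \eqref{dpi},
\[
y_1'=L_1y_1+B_{12}y_2,\quad y_2'=B_{21}y_1+L_2y_2,\qquad B_{21}=O(\beta),\quad B_{12}=O(\beta/\rho),
\]
where $L_1,L_2$ are the diagonal blocks of $U^*LU$. Since $q$ has a normal limit, \eqref{L} gives
\begin{equation}\label{gap}
\re L_1\le h\big(g_-+o(1)\big),\qquad \re L_2\ge h\big(g_+-o(1)\big)\qquad(t\to\infty),
\end{equation}
uniformly in the sector. Let $Y_i(t,s)$ be the evolution matrix of $L_i$. For some $\delta>0$ and all large $T$,
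\[
\|Y_2(t,s)\|\,\|Y_1(s,t)\|\le e^{-\delta h(s-t)}\qquad(s\ge t\ge T).
\]
The graph $y_2=K(t)y_1$, $t\ge T$, is invariant if
\begin{equation}\label{ric}
K(t)=-\int_t^\infty Y_2(t,s)\,(B_{21}-KB_{12}K)(s)\,Y_1(s,t)\,ds .
\end{equation}
The function $\kappa(t)=\sup_{0<\rho\le1}\rho^{-1}\int_t^\infty e^{-\delta h(s-t)}\beta(s\mu)\,ds$ tends to zero. For $\rho\ge1/2$ this follows from \eqref{ray}, and for $\rho\le1/2$ from $h\ge3/(8\rho)$ and $\beta\to0$. So for large $T$ the right-hand side of \eqref{ric} is a contraction of the unit ball in the space of bounded continuous functions of $(t,\ze)$ that are holomorphic inside the sector. The fixed point satisfies $\|K(t)\|\le C\kappa(t)(\rho+\sup_s\|K(s)\|^2)$. Hence $K(t)\to0$ as $t\to\infty$, and $K=O(\rho)$.

Let $E(\ze)$ consist of the initial values $\psi(0)$ of the solutions lying on the graph. Since $w$ is unitary on $\BT$, the relation $K(t)\to0$ gives (a). On the graph $y_1'=(L_1+B_{12}K)y_1$, while for any solution $\eta=y_2-Ky_1$ satisfies $\eta'=(L_2-KB_{12})\eta$. With \eqref{gap} this gives (b). The estimate $K=O(\rho)$ gives (c) at $z=T\mu$.

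For arbitrary $z$, enlarge $T$ so that the direction $\mu_1$ of $T\mu-z$ also satisfies $\mu_1/\omega\in\Sigma_J$ on $\Delta$. Fix $\ve>0$, and consider along the segment from $T\mu$ to $z$ the cones
\[
\mathcal C_\ve=\{f:\ |(I_m-p_J)f|\le\ve|p_Jf|\}.
\]
Because of the spectral gap there is $\ell_0$ such that $\exp(-\ell\mu_1q/2\omega)$ maps $\mathcal C_\ve$ into $\mathcal C_{\ve/2}$ for $\ell\ge\ell_0$ and $\omega\in\Delta$, at every point of the segment. Cut the segment into pieces of length $\ell\rho$ with $\ell_0\le\ell\le2\ell_0$. The transfer matrix across a piece, towards $z$, is $\exp(-\ell\mu_1q/2\omega)+O(\rho)$, and $p_J$ changes by $O(\rho)$. So for small $\rho$ the cones $\mathcal C_\ve$ are preserved at each step, and $w(z,\ze)E(\ze)\subset\mathcal C_\ve$. This proves (c).
\end{proof}

\begin{Pn}\label{rat}
Let $u\in\cL$. Then $X_k=X_k^\mu$ does not depend on the regular direction $\mu$ and extends to a rational function of $\ze$. For each $z$ the function $wX_kw^{-1}$ is holomorphic at $\ze=0$ and at $\ze=\infty$, and it equals $p_k(z)$ at $\ze=0$.
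\end{Pn}

\begin{proof}
We may assume $r\ge2$.

{\it Step 1: comparison of rays.} Let $\rho<1$, and let $\mu,\mu'\in\omega\Sigma_J$ be regular. Applying \eqref{L} on the segment from $t\mu$ to $t\mu'$, we get
\[
\big|\log|w(t\mu,\ze)f|-\log|w(t\mu',\ze)f|\big|\le hMt|\mu-\mu'|.
\]
Suppose that $2M|\mu-\mu'|<(g_+-g_-)(\mu/\omega)$. By Lemma \ref{jost}(b), the subspace $E(\ze)$ for $\mu$ lies in the one for $\mu'$, and they coincide by dimension. On a compact subarc of $\Sigma_J$ the gap $g_+-g_-$ is bounded below. So, by density, any two regular directions in $\omega\Sigma_J$ are joined by a finite chain of such steps. By continuity the conclusion also holds for $\rho=1$. Thus, if $\Sigma_J\ne\emptyset$, we obtain a single family $E_J(\ze)$, continuous for $0<|\ze|\le1$ and holomorphic for $0<|\ze|<1$.

{\it Step 2: absence of radiation.} Remove from $\BT$ the finitely many $\nu$ for which $\re\nu(c_k-c_l)=0$ for some $k\ne l$. On a remaining arc $\Sigma$ the numbers $\re(\nu c_k)$ have a fixed order. If $J$ is an initial segment of this order, then $\Sigma\subset\Sigma_J$. The corresponding $X_J^\mu$ determine all $X_k^\mu$ by subtraction. By Step 1 and Lemma \ref{jost}(a), $X_k^\mu(\ze)$ therefore has the same value $X_k^\Sigma(\ze)$ for all regular $\mu\in\ze\Sigma$. The function $X_k^\Sigma$ is continuous on all of $\BT$, since locally $\mu$ can be kept fixed.

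Let $\Sigma$ and $\Sigma'$ have a common endpoint $\nu$, and let $\mu$ be regular. The continuous function $X_k^\mu$ coincides with $X_k^\Sigma$ on one side of the point $\ze=\mu/\nu$ and with $X_k^{\Sigma'}$ on the other. Hence $X_k^\Sigma(\mu/\nu)=X_k^{\Sigma'}(\mu/\nu)$. These points are dense in $\BT$, so $X_k^\Sigma=X_k^{\Sigma'}$. It follows that all the $X_k^\Sigma$, and all the $X_k^\mu$, are one function $X_k$.

{\it Step 3: continuation.} Let $\Sigma_J\ne\emptyset$. By Lemma \ref{jost}(c), applied on finitely many arcs covering $\BT$, the families $E_J$ and $E_{J^c}$ extend holomorphically to $\ze=0$ and are complementary there. By Step 2, on $\BT$ they are the range and the kernel of $X_J$. So they are complementary at all but finitely many points of the closed disc. The projection onto $E_J$ along $E_{J^c}$ is then a meromorphic extension of $X_J$ to the disc, continuous near $\BT$ and Hermitian on $\BT$. The reflection $X_J(1/\ov\ze)=X_J(\ze)^*$ extends it to a rational function.

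By Lemma \ref{jost}(c) again, $wX_Jw^{-1}\to p_J(z)$ as $\ze\to0$. This function has the same reflection symmetry, so it is also regular at infinity. Subtraction gives the claims for $X_k$.
\end{proof}

Multiple eigenvalues of $q$ are handled by the next proposition, which extends Uhlenbeck's finiteness theorem. Its proof verifies the bounded powers criterion of Aleman, Pacheco and Wood \cite{APW}, using the classical shearing of Turrittin and Katz.

\begin{Pn}\label{uni}
Let $u$ be harmonic and $q$ bounded. If $q(t\mu)\to0$ as $t\to\infty$ for one direction $\mu$, then $u$ has finite uniton number.
\end{Pn}

\begin{proof}
The tangential derivatives of $q$ tend to zero along the ray, by interpolation. By \eqref{q}, so do all other derivatives. Define $H_n$ by $\p^nw=H_nw$, so that $H_{n+1}=\p H_n+H_nG$. For $n\ge1$, $H_n$ is a polynomial in $\ze^{-1}$ whose coefficients are bounded and tend to zero along the ray.

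It suffices to show that the degrees of the $H_n$ are bounded. Indeed, $F$ is polynomial in $\ze$, so all derivatives $\op^k\p^nw$ at $z=0$ then have poles of bounded order at $\ze=0$. Since $w$ is real analytic in $z$, the same is true of $w$. Also $\tr q=0$, so $\det w=1$, and the relation $w(z,1/\ov\ze)^*=w(z,\ze)^{-1}$ bounds the pole at infinity.

{\it Step 1: a normal form.} There is a formal series $b=\sum_{l\ge0}b_l(z)\ze^l$ with $b_0$ invertible and $\op b=Fb$. Here $b_0$ exists because holomorphic bundles on $\BC$ are trivial, and each further $b_l$ solves an inhomogeneous $\op$-equation. By compatibility, the series $\xi=b^{-1}(Gb-\p b)$ has entire coefficients.

Consider the differential field of formal Laurent series in $\ze$ with meromorphic coefficients. By the cyclic vector lemma \cite[Section 2.1]{PS}, the system $\p y=\xi y$ is equivalent over this field to a scalar equation $\p^mg=\sum_{i=1}^ma_i\p^{m-i}g$. Let $s$ be the largest of the numbers $0$ and $-\mathrm{ord}_\ze(a_i)/i$. Choose a root $\tau$ of $\ze$ such that $\ze^s$ is an integer power of $\tau$. In the variables $\ze^{si}\p^ig$, $0\le i<m$, the system becomes
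\[
\p y=\ze^{-s}By,\qquad B=\sum_{l\ge0}B_l(z)\tau^l .
\]
The $B_l$ are meromorphic, and the companion matrix $B_0$ is not nilpotent if $s>0$. Let $\Gamma$ be the total gauge transformation, so that $\p\Gamma=G\Gamma-\ze^{-s}\Gamma B$. Let $N$ bound the orders of the poles of $\Gamma^{\pm1}$ in $\tau$.

Take $z_0$ outside the countable set of singularities of the coefficients of $B$ and $\Gamma^{\pm1}$. Write $\Gamma[t]=\sum_n\p^n\Gamma(z_0)t^n/n!$, and similarly $B[t]$. Then
\begin{equation}\label{formal}
\sum_{n\ge0}\ze^{sn}H_n(z_0)\frac{t^n}{n!}=\Gamma[\ze^st]\,Z(t)\,\Gamma(z_0)^{-1},\qquad Z'=B[\ze^st]Z,\quad Z(0)=I_m,
\end{equation}
because both sides solve the same formal initial value problem. The series $Z$ contains no negative powers of $\tau$. If $s=0$, this bounds the degrees of the $H_n$. It remains to exclude $s>0$.

{\it Step 2: a trace.} Let $s>0$, and let $\kappa_i$ be the distinct eigenvalues of $B_0(z_0)$. Solving for $Z$ order by order in $\tau$ gives $Z=\sum_iZ_ie^{\kappa_it}$. The coefficient of $\tau^l$ in $Z_i$ is a polynomial in $t$, of degree bounded in terms of $l$ and $m$.

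By linear independence of the exponentials, each $Z_ie^{\kappa_it}$ is itself a solution, and so it equals $ZZ_i(0)$. Comparing exponentials once more gives $Z_i(0)^2=Z_i(0)$. At $\tau=0$ this idempotent is the Riesz projection of $B_0(z_0)$, so its trace is the multiplicity of $\kappa_i$. Thus the coefficient of $\tau^0$ in the trace of \eqref{formal} has the form
\begin{equation}\label{f}
f(t)=\sum_if_i(t)e^{\kappa_it},\qquad \deg f_i<N_1,\qquad f_i(0)\ge1,\qquad f(0)=m,
\end{equation}
with $N_1$ independent of $z_0$. Moreover, $f^{(n)}(0)$ is the coefficient of $\ze^{-sn}$ in $\tr H_n(z_0)$.

{\it Step 3: an estimate.} All functions \eqref{f} satisfy
\begin{equation}\label{est}
\max_i|\kappa_i|\le C(m,N_1)\max_{1\le n\le mN_1}|f^{(n)}(0)|^{1/n}.
\end{equation}
Otherwise, after rescaling $t$, there is a sequence of them with $\max|\kappa_i|=1$, with convergent $\kappa_i$, and with $f^{(n)}(0)\to0$ for $1\le n\le mN_1$. The Laplace transform $\wh f(\alpha)=\sum_nf^{(n)}(0)\alpha^{-n-1}$ is rational and has residue $f_i(0)$ at $\kappa_i$. The function $(\alpha\wh f(\alpha)-m)\prod_i(\alpha-\kappa_i)^{N_1}$ is a polynomial. Its expansion at infinity shows that its coefficients tend to zero. Hence the integral of $\wh f$ over a small circle around a nonzero limit of the $\kappa_i$ tends to zero. But the sum of the enclosed residues is at least $1$. This proves \eqref{est}.

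By \eqref{est}, the eigenvalues of $B_0(z_0)$ are bounded uniformly in $z_0$. The coefficients of the characteristic polynomial of $B_0$ are meromorphic, so they are constant. Now let $z_0$ tend to infinity, sufficiently close to the ray. Then \eqref{est} shows that $B_0$ is nilpotent, a contradiction.
\end{proof}

\begin{Tm}\label{main}
A map $u$ belongs to $\cL$ if and only if
\begin{equation}\label{rep}
u(z)=U_1\,w_A(z,0)\,u_0(z)\,U_2,
\end{equation}
where $U_1,U_2$ are constant unitary matrices, $u_0\in\cL$ has the form \eqref{split} with $v_k$ of finite uniton number, and $w_A$ is the Darboux matrix of $u_0$ given by an admissible triple. One can take $\sigma(A)$ in the open left half-plane, and take for the $c_k$ and the orders of the $v_k$ the eigenvalues of $q$ and their multiplicities.
\end{Tm}

\begin{proof}
{\it Necessity.} Let $u\in\cL$, and let $X_k$ be as in Proposition \ref{rat}. The module $\{f\in\BC[\ze]^m:\ X_kf=f\}$ is a direct summand of $\BC[\ze]^m$. A basis of it forms an $m\times m_k$ polynomial matrix $P_k$ that has full rank at every $\ze\in\BC$. By the matrix Fej\'er-Riesz theorem, $P_k^*P_k=R_k^*R_k$ on $\BT$, where the polynomial $R_k$ is invertible for $|\ze|\le1$. Put
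\[
W=[P_1R_1^{-1}\ \ \ldots\ \ P_rR_r^{-1}].
\]
This function is rational, has no poles in the closed disc, and is unitary on $\BT$. It is invertible at $\ze=0$, since the subspaces $\ran X_k(0)=\ran p_k(0)$ are complementary. By reflection it has no pole at $\ze=\infty$.

After conjugating $u$ by a constant unitary matrix, we may assume that $W=I_m$ at $\ze=-1$. Then $W\in\cA$, and its poles lie in $\re\la<0$. Also $X_k=We_kW^{-1}$, where the $e_k$ are the coordinate block projections.

Let $V$ be the Darboux matrix of the transformation $u\mapsto\wh u=W^{-1}\#u$. The extended solution of $\wh u$ is $\wh w=VwW$, so
\[
\wh w\,e_k\,\wh w^{-1}=V\,(wX_kw^{-1})\,V^{-1}.
\]
The left-hand side is holomorphic for $\ze\ne0,\infty$. The right-hand side is holomorphic at $0$ and $\infty$, by Proposition \ref{rat}. Hence both sides equal their value $e_k$ at $\ze=-1$. Thus $u_0=\wh u\,\wh u(0)^{-1}$ is block diagonal, and we define the harmonic maps $v_k$ by \eqref{split}.

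Evaluation at $\ze=0$, that is at $\la=1$, gives $e_k=V(z,1)p_kV(z,1)^{-1}$. By \eqref{qt},
\[
\diag\{(\p v_k)v_k^{-1}\}=\wh q-\sum c_ke_k=V(z,1)\Big(q-\sum c_kp_k\Big)V(z,1)^{-1}.
\]
This matrix is nilpotent, and it is bounded by Proposition \ref{group}(iii). It tends to zero along a regular ray of $u$, because the limit of $q$ is normal. By Proposition \ref{uni}, each $v_k$ has finite uniton number. Since $u=W\#\wh u$, we obtain \eqref{rep}. The inclusion $u_0\in\cL$ follows from the second part of the proof.

{\it Sufficiency.} We show that GBDT preserves $\cL$. By Proposition \ref{group}(iii) it is enough to treat a factor \eqref{one}. Here $\pi$ projects onto a solution $\psi$ of \eqref{lin} at a fixed $\ze$ with $\rho\ne1$. Clearly $\wt q$ is bounded. Let $\mu$ be a regular direction of $u$ for which the numbers $g_l=h\re(\mu c_l/\omega)$ are distinct; this excludes finitely many directions. We claim that $\mu$ is regular for $\wt u$.

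We use Perron's theorem \cite[Ch.~X, \S11]{Ha}: if $L(t)\to L_\infty$, then each nonzero solution of $\psi'=L\psi$ is asymptotically dominated by its component in the spectral subspace of $L_\infty$ belonging to one value of the real part. So there is $k$ such that $\theta_l=|p_l\psi|/|p_k\psi|\to0$ for $l\ne k$. By \eqref{dp}, $(p_l\psi)'=Lp_l\psi+O(\beta)|\psi|$. With \eqref{L} this gives, for almost all large $t$,
\[
\theta_l'=\big(g_l-g_k+o(1)\big)\theta_l+O(\beta).
\]
Integration shows that $\ve=\beta+\sum_{l\ne k}\theta_l$ is integrable at infinity.

Put $\pi_k=\pi_{\{k\}}$ and $N=(q-c_k)\pi_k$. Then $\pi=\pi_k\pi\pi_k+O(\ve)$, and $[N,N^*]=O(\beta)$ by \eqref{q} and \eqref{dpi}. A nonzero nilpotent matrix is not normal, so homogeneity and compactness give $\|N\|^2=O(\beta)$.

The derivatives of $\pi$ are linear combinations of $(I_m-\pi)(q-c_k)\pi$, of $(I_m-\pi)(q-c_k)^*\pi$, and of their adjoints. Hence $V=w_A(z,1)$ satisfies $V^{-1}dV=Z+O(\ve)$ with $Z=\pi_kZ\pi_k=O(\|N\|)$. By \eqref{dpi}, $[Z,q]=[Z,N]+O(\beta)=O(\beta)$. Therefore
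\[
d\wt q=V\big(dq+[V^{-1}dV,q]\big)V^{-1}=O(\ve),
\]
which proves the claim.
\end{proof}

\section{Explicit solutions}\label{expl}

Take the vacuum seed
\begin{equation}\label{vac}
u_0=e^{z\Lambda-\ov z\Lambda^*},\qquad \Lambda=\diag\{c_1I_{m_1},\ldots,c_rI_{m_r}\},
\end{equation}
with distinct $c_k$, and an admissible triple with $\sigma(A)\cap\sigma(-A^*)=\emptyset$. Write $\Pi(0)=[f_1\ \ldots\ f_r]$ with $n\times m_k$ blocks. By \eqref{Pi},
\begin{equation}\label{PiE}
\Pi(z)=[e^{B_1}f_1\ \ldots\ e^{B_r}f_r],\qquad B_k=c_kz(A-I_n)^{-1}+\ov{c_kz}\,(A+I_n)^{-1},
\end{equation}
and $S(z)$ is the unique solution of \eqref{id}. On the root subspace of $a\in\sigma(A)$, the eigenvalue of $B_k$ has real part
\[
\chi_k(a,z)=\re\frac{(a+\ov a)\,c_kz}{(a-1)(\ov a+1)}.
\]
The finitely many lines $\chi_k(a,z)=\chi_l(a,z)$, $k\ne l$, cut the plane into open sectors. Fix one of them, $\Omega$.

For each $a$ order the indices so that $\chi_{k_1}>\ldots>\chi_{k_r}$ in $\Omega$. Let $\cK_i(a)$ be the smallest $A$-invariant subspace that contains the components of the columns of $f_{k_1},\ldots,f_{k_i}$ in the root subspace of $a$, and let $\cK_0(a)=0$. Assign the quotient $\cK_i(a)/\cK_{i-1}(a)$ to the index $k=k_i$, and denote its dimension by $n_k(a)$.

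On the direct sum of the quotients assigned to $k$, the matrices $A$ and $f_k$ induce a controllable pair $A_k,\Pi_k$. The corresponding solution $S_k$ of \eqref{id} is invertible, as in Proposition \ref{group}(i). Let $W_k(\la)$ be the $m_k\times m_k$ function \eqref{wA} built from $A_k,S_k,\Pi_k$.

\begin{Tm}\label{asym}
For each closed subsector of $\Omega$ there is $\eta>0$ such that in this subsector
\begin{equation}\label{lim}
w_A(z,\la)=\diag\{W_1(\la),\ldots,W_r(\la)\}+O(e^{-\eta|z|})\qquad(\la\notin\sigma(A))
\end{equation}
and $\|\wt q-\Lambda\|+\|d\wt q\|=O(e^{-\eta|z|})$. Moreover,
\begin{equation}\label{det}
\det W_k(\la)=\prod_{a\in\sigma(A)}\Big(\frac{\la+\ov a}{\la-a}\Big)^{n_k(a)}.
\end{equation}
\end{Tm}

\begin{proof}
Fix $a$. By controllability, $\cK_r$ is the whole root subspace. Choose decompositions $\cK_i=\cK_{i-1}\oplus\cY_i$, with projections $P_i:\cK_i\to\cY_i$. Define $T(z)$ by $T^{-1}y=e^{B_{k_i}}y$ for $y\in\cY_i$. The right-hand side defines a block triangular map with invertible diagonal blocks, so $T$ exists. We claim that
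\begin{equation}\label{T}
Te^{B_{k_i}}\big|_{\cK_i}=P_i+O(e^{-\eta|z|}).
\end{equation}
On $\cY_i$ this holds exactly. On $\cK_{i-1}$ write $Te^{B_{k_i}}=Te^{B_{k_{i-1}}}\cdot e^{B_{k_i}-B_{k_{i-1}}}$. The last factor preserves $\cK_{i-1}$ and is exponentially small, and the first is bounded on $\cK_{i-1}$ by induction. This proves \eqref{T}.

Define $T$ in this way on all root subspaces. For $y\in\cY_i$ we have $TAT^{-1}y=Te^{B_{k_i}}Ay$. Group the spaces $\cY_i$ according to the index $k_i$. Then \eqref{PiE} and \eqref{T} show that $TAT^{-1}$ and $T\Pi$ converge exponentially to $\diag\{A_k\}$ and $\diag\{\Pi_k\}$. The unique solution of \eqref{id} depends smoothly on the pair, so $TST^*$ converges exponentially to $\diag\{S_k\}$. The triple $TAT^{-1},TST^*,T\Pi$ defines the same function $w_A$, and \eqref{lim} follows.

The estimate for $\wt q$ follows from \eqref{qt}. The estimate for $d\wt q$ follows by interpolation, with a smaller $\eta$. Finally, \eqref{id} gives $(A_k-\la)S_k-\Pi_k\Pi_k^*=-S_k(A_k^*+\la)$. Hence $\det W_k=\det(\la+A_k^*)/\det(\la-A_k)$, which is \eqref{det}.
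\end{proof}

If $m_k=1$, the nilpotent block $(\p v_k)v_k^{-1}$ in Theorem \ref{main} vanishes. Thus Theorems \ref{main} and \ref{asym} give the following characterization.

\begin{Cy}\label{simple}
Let $u:\BR^2\to U(m)$ be harmonic, let $q$ be bounded, and let $q(0)$ have simple spectrum. The following are equivalent.

{\rm(i)} $\beta$ is integrable along a dense set of rays from the origin.

{\rm(ii)} There are finitely many lines through the origin such that $\beta$ decays exponentially in each closed sector that meets them only at the origin.

{\rm(iii)} $u$ is given by \eqref{rep}, \eqref{vac}, \eqref{wA}, \eqref{PiE} and \eqref{id}, for an admissible triple with $\sigma(A)$ in the open left half-plane.
\end{Cy}

\begin{Ee}
Let all $m_k=1$, and let $A$ be an upper triangular Jordan block of any order $n$, with eigenvalue $a$. Let $\nu_k$ be the position of the last nonzero entry of $f_k$ ($\nu_k=0$ if $f_k=0$). Then $\dim\cK_i=\max(\nu_{k_1},\ldots,\nu_{k_i})$, and in $\Omega$
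\[
w_A(z,0)\to\diag\{(-\ov a/a)^{n_k}\},\qquad n_{k_i}=\dim\cK_i-\dim\cK_{i-1}.
\]
The cases $n=1$ and $n=m=2$ give the limits along generic lines found in \cite[Examples 3.1, 3.3, 3.4]{Sa}.
\end{Ee}

In the remaining examples $m=2$ and $j=\diag\{1,-1\}$.

\begin{Ee}
Let $\phi$ be a bounded real solution on $\BR^2$ of the elliptic sinh-Gordon equation $\p\op\phi+2\sinh2\phi=0$. Its standard Lax pair is
\[
\p\Psi=\big(\ze^{-1}\Phi-\tfrac12(\p\phi)j\big)\Psi,\quad
\op\Psi=\big(\tfrac12(\op\phi)j-\ze\Phi^*\big)\Psi,\quad
\Phi=\begin{bmatrix}0&e^\phi\\ e^{-\phi}&0\end{bmatrix}.
\]
Let $\Psi=I_2$ at $z=0$, and put $\Psi_0=\Psi|_{\ze=-1}$. Then $\Psi_0^{-1}\Psi$ is an extended solution with $q=2\Psi_0^{-1}\Phi\Psi_0$. The eigenvalues of $q$ are $\pm2$, and $\beta=4e^{|\phi|}|\p\phi|+4|\sinh2\phi|$.

Suppose that $|\phi|+|\nabla\phi|$ is integrable along a dense set of rays. By Corollary \ref{simple}, it decays exponentially outside finitely many directions, and $8\cosh2\phi=\tr qq^*$ is given by the explicit formulas above.
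\end{Ee}

\begin{Ee}\label{rad}
We show that no open set of lines can be omitted from the hypothesis. Let $\varrho\not\equiv0$ be a smooth function on $\BT$ supported in a small arc $|\arg\ze|<\ve$. Let $g$ be an outer function with $|g|^2=1+|\varrho|^2$. Put $\varphi=(1+\ze^{-1})z-(1+\ze)\ov z$ and
\[
\gamma_-=\begin{bmatrix}1&\varrho e^{\varphi}\\0&1\end{bmatrix},\qquad
\gamma_+=\begin{bmatrix}g&0\\ \ov\varrho e^{-\varphi}/\ov g&1/g\end{bmatrix},\qquad
\text{so that}\quad\gamma_+\gamma_+^*=\gamma_-\gamma_-^* .
\]
The Iwasawa decomposition \cite[Theorem 8.1.1]{PrS} gives $\gamma_-=bY$, with factors smooth in $z$. Here $b$ is holomorphic and invertible in the disc, $Y$ is unitary on $\BT$, and $Y=I_2$ at $\ze=-1$. Put
\[
w=Ye^{\varphi j/2}(Y|_{z=0})^{-1}=b^{-1}e^{\varphi j/2}\,(b|_{z=0}).
\]
The second expression shows that $\ze(\p w)w^{-1}$ and $(\op w)w^{-1}$ are holomorphic in the disc. Since $w$ is unitary and equals $I_2$ at $\ze=-1$, it solves \eqref{lin} with $q=(b^{-1}jb)|_{\ze=0}$. So $u=w|_{\ze=1}$ is harmonic. The matrix $q$ has eigenvalues $\pm1$ and is bounded by the maximum principle.

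Let $z\to\infty$ in a closed subsector of $|\arg(\pm z)|<\pi/2-\ve$. On the support of $\varrho$, the derivative of $\mp\operatorname{Im}\varphi$ with respect to $\arg\ze$ is at least a positive multiple of $|z|$. Integration by parts shows that the Fourier coefficients of index $\le0$ of the off-diagonal entry of $\gamma_\pm$ have absolute sum $O(|z|^{-\infty})$. Deleting them, we get a function $b_\pm$ that is holomorphic and invertible in the disc and diagonal at $\ze=0$.

On $\BT$ the function $b^{-1}b_\pm$ is unitary up to $O(|z|^{-\infty})$. By the maximum principle, applied to it and to its inverse, its value at $0$ is equally close to a unitary matrix $U_\pm(z)$. Hence $q=U_\pm jU_\pm^*+O(|z|^{-\infty})$. So $q-q^*$ decays rapidly, and by interpolation so do its derivatives. Now \eqref{q} and the identity $\p q=(\op q)^*+\p(q-q^*)$ give $\beta=O(|z|^{-\infty})$. Thus all directions outside a double sector of opening $2\ve$ are regular.

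By Parseval's identity, $b^{-1}\gamma_\pm-U_\pm\to0$ in $L^2(\BT)$. Therefore $w^{-1}qw\to\Theta_\pm j\Theta_\pm^{-1}$ in the two sectors, where $\Theta_\pm=(Y\gamma_-^{-1}\gamma_\pm)|_{z=0}$. These limits differ, because $\gamma_-^{-1}\gamma_+$ is not diagonal where $\varrho\ne0$. By Proposition \ref{rat}, $u\notin\cL$. By Theorem \ref{main}, $u$ is not a GBDT of a vacuum, or of any other map in $\cL$.
\end{Ee}

\end{document}
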